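# Negative mass for all Rossi spheres, and an open set of CR structures without Yamabe minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Malchiodi and Yang proved that Rossi spheres with sufficiently small parameter have negative pseudohermitian mass and no CR Yamabe minimizer. We prove that the mass is negative for every nonzero parameter. We also give a criterion for attainment of the Yamabe constant near the standard sphere. It yields an open set of CR structures without minimizers, containing every small nonzero deformation orthogonal to the embeddable directions. For Rossi spheres in an explicit range we also exclude nonconstant local minimizers.

## 1. Results

On $S^3\subset\mathbb C^2$, with coordinates $(z,\zeta)$, let $Z=\bar z\partial_\zeta-\bar\zeta\partial_z$ and $o=(1,0)$. Let $\theta$ be the standard contact form, with Reeb field $T$, normalized so that $[\bar Z,Z]=iT$ and $[T,\bar Z]=2i\bar Z$. Integrals use the round probability measure.

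For a smooth complex function $\varphi$ with $|\varphi|<1$, let $J_\varphi$ be the CR structure whose $(0,1)$-bundle is spanned by
$$W=(1-|\varphi|^2)^{-1/2}(\bar Z+\varphi Z).$$
Let $R$ be the Webster curvature of $(J_\varphi,\theta)$. For real $u$ put
$$E_\varphi(u)=\int 4|Wu|^2+\tfrac12Ru^2,\qquad Y(\varphi)=\inf_{u\ne0}\frac{E_\varphi(u)}{\|u\|_4^2}.$$
This is the CR Yamabe constant, normalized so that $Y(0)=1$. The *Rossi sphere* $S^3_s$ is the case $\varphi\equiv\kappa:=s/\sqrt{1+s^2}$. It is $SU(2)$-homogeneous and has $R=2(1+2s^2)$. We write $m_s$ for its pseudohermitian mass.

**Previous results.** For embeddable structures with $Y>0$, the mass is nonnegative and $Y$ is attained [CMY1, T]. Cheng, Malchiodi and Yang [CMY2] proved that, for $s\neq0$ in an unspecified neighbourhood of $0$, one has $m_s<0$ and $Y=1$ is not attained. To my knowledge these are still the best results on both questions. See the survey [C], and [AHP], which applies them to the CR Yamabe flow. The second variation of the total Webster curvature at the standard sphere was computed in [ACMY].

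Our first theorem removes the smallness assumption for the mass.

**Theorem A.** There is $c>0$ such that, for all $s\in\mathbb R$,
$$-18\pi^2s^2\le m_s\le-cs^2 .$$
In particular, every Rossi sphere with $s\ne0$ has negative mass.

The proof writes $-m_s$ as an integral of squares; see (7) and (8).

**Theorem B.** Let $0<|s|\le1/5$. For every nonconstant smooth $u>0$, the contact form $u^2\theta$ on $S^3_s$ satisfies
$$\lambda_1(-\Delta_b)<\tfrac12\bar R,$$
where $\lambda_1$ is the first positive eigenvalue and $\bar R$ is the mean Webster curvature. Consequently no such $u$ is a local minimizer of the Yamabe quotient, and $Y=1$ is not attained.

I do not prove non-attainment for $|s|>1/5$.

The last theorem concerns all structures near the standard one. Let $f_{pq}$ be the component of $f$ in the space $H_{p,q}$ of spherical harmonics of bidegree $(p,q)$. The Folland–Stein norm is
$$\|f\|_*^2=\sum(2p+1)(2q+1)\|f_{pq}\|_2^2 .$$
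Let $\mathcal V$ be the space of real functions of finite norm that are orthogonal to constants and to linear functions. Define
$$Q(\varphi,v)=\frac12\sum(q-p+4)\|\varphi_{pq}\|_2^2+\int 4|Zv|^2-2v^2-2v\operatorname{Re}Z^2\varphi,\qquad Q(\varphi)=\min_{v\in\mathcal V}Q(\varphi,v).$$
The first sum is the second variation found in [ACMY].

For an automorphism $g$ of the unit ball, define $\varphi^g$ by $g^*J_\varphi=J_{\varphi^g}$, and put
$$e(g)=1-|g(0)|^2,\qquad \iota(\varphi)=\inf_g\frac{Q(\varphi^g)}{e(g)} .$$
We will see that $\iota$ is finite, homogeneous of degree two, and continuous in $C^2$.

**Theorem C.** There are $\delta,K,c>0$ with the following properties.

1. If $\|\varphi\|_{C^3}<\delta$ and $\iota(\varphi)>K\|\varphi\|_{C^3}^3$, then $Y(\varphi)=1$ is not attained.
2. If $\|\varphi\|_{C^3}<\delta$ and $\iota(\varphi)<-K\|\varphi\|_{C^3}^3$, then $Y(\varphi)<1$ is attained.
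3. If $Z^2\varphi=0$, then $\iota(\varphi)\ge c\|\varphi\|_2^2$.

Hence there is a $C^3$-open set of structures without Yamabe minimizers that contains every $\varphi\neq0$ with $Z^2\varphi=0$ and $\|\varphi\|_{C^{15}}$ sufficiently small.

The space $\ker Z^2=\bigoplus_{p\le1}H_{p,q}$ is infinite-dimensional. It is the orthogonal complement of the range of $\bar Z^2$, that is, of the infinitesimally embeddable deformations [BE]. The non-attainment theorem of [CMY2] is the case of constant $\varphi$.

**Facts used.** For a contactomorphism with $\Psi^*\theta=a^2\theta$, $a>0$, write $\Psi^*u=a\cdot(u\circ\Psi)$. This preserves $\|u\|_4$. It also preserves the energy when the CR structure is pulled back too. Besides subelliptic regularity [FS], we use the following.

* **(F1)** [JL1] One has $Y(\varphi)\le1$, and $Y(\varphi)$ is attained if $Y(\varphi)<1$. Minimizers are smooth and may be taken positive.
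* **(F2)** ([JL2] and concentration-compactness [GV].) If $u_j\ge0$, $\|u_j\|_4=1$ and $E_0(u_j)\to1$, then along a subsequence $\|g_j^*u_j-1\|_*\to0$ for suitable automorphisms $g_j$.
* **(F3)** ([CMY1], normalized as in [CMY2].) Suppose $Y>0$. There are a contact form $\exp(2\nu)\theta$ with $\nu(o)=0$, and smooth normal coordinates $(z',t')$ centred at $o$ with $dt'=\theta$ at $o$. In them, the normalized Green function of the conformal sub-Laplacian is $2(|z'|^4+t'^2)^{-1/2}+A+o(1)$. The mass is $12\pi A$.

## 2. Adapted coordinates on Rossi spheres

The map $\zeta\mapsto i\zeta$ exchanges $s$ and $-s$, so assume $s>0$. Put $\tau=2\kappa/(1+\kappa^2)\in(0,1)$. Then $\sqrt{1-\tau^2}=(1+2s^2)^{-1}$. For $r\in[0,1]$ set
$$\rho=r^2,\qquad e=1-\rho,\qquad k=\frac{\tau}{1+\sqrt{1-\tau^2(1-\rho^2)}},\qquad \sigma=1+k^2(1-\rho^2).$$
Then $2k=\tau\sigma$ and $k\le\kappa$. We have $k=\kappa$ at $r=0$ and $k=\tau/2$ at $r=1$.

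**Lemma 1.** There is a real diagonal change of coordinates on $\mathbb R^4$, of determinant one, continuous in $r\in[0,1]$ and trivial at $r=0$, with the following property. In the new coordinates $(z,\zeta)$, the linear vector field $D=\sqrt{\sigma/(1+2s^2)}\;W$ satisfies
$$Dz=-k\bar\zeta,\qquad D\bar z=-\zeta-k\rho\bar\zeta,\qquad D\zeta=k(\bar z-\rho z),\qquad D\bar\zeta=z. \tag{1}$$

*Proof.* Let $a_\pm=1+k\pm k\rho$ and $b_\pm=1-k\pm k\rho$. Then $a_+a_-=\sigma(1+\tau)$ and $b_+b_-=\sigma(1-\tau)$, so all four numbers are positive. With $z=x_1+ix_2$ and $\zeta=x_3+ix_4$, (1) says that
$$2\operatorname{Re}D=(-a_+x_3,\ a_-x_4,\ a_-x_1,\ -a_+x_2),\qquad 2\operatorname{Im}D=(-b_-x_4,\ -b_+x_3,\ b_-x_2,\ b_+x_1).$$
In the original coordinates $x_j^\circ$, the same formulas hold with $a_\pm$ replaced by $\sqrt{a_+a_-}$ and $b_\pm$ by $\sqrt{b_+b_-}$. So it suffices to take $x_j=\ell_jx_j^\circ$, where
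$$(\ell_1,\ell_2,\ell_3,\ell_4)=\Big(\frac ab,\frac ba,\frac1{ab},ab\Big),\qquad a^4=\frac{a_+}{a_-},\quad b^4=\frac{b_+}{b_-}.\qquad\square$$

Until the end of Section 4, $z,\zeta,Z$ refer to the new coordinates. Let $N^2=|z|^2+|\zeta|^2$ and $\Sigma=\{N=1\}$.

Extend functions $u$ on the original sphere homogeneously of degree $-2$. A function of degree $-4$ has the same integral over both spheres, because the coordinate change has determinant one. Therefore
$$\mathcal E(u):=\frac{\sigma}{1+2s^2}E_\kappa(u)=\int_\Sigma4|Du|^2+\sigma u^2 ,$$
and $\int_\Sigma DF=0$ for $F$ of degree $-4$. For any complex $\gamma$ of degree zero that is smooth near the support of $u$, it follows that
$$\mathcal E(u)=\int_\Sigma4|Du-\gamma u|^2+\Pi(\gamma)u^2,\qquad \Pi(\gamma):=\sigma-4\operatorname{Re}D\bar\gamma-4|\gamma|^2. \tag{2}$$

Introduce the functions of degree zero
$$w=\frac{rz}N=x+iy,\quad \omega=\frac{r\zeta}N,\quad S=|w|^2,\quad n=|\omega|^2=\rho-S,\quad P=\frac1{1-w},\quad B=1+k\bar\omega^2 .$$
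From (1) we get $D\log N=-kw\bar\omega$ and
$$Dw=-k\bar\omega(1-w^2),\quad D\bar w=-\omega B,\quad D\omega=k\bar w(1-w^2),\quad D\bar\omega=wB .$$
Thus
$$D=B\bar Z+k(1-w^2)Z\quad\text{on functions of degree zero.}\tag{3}$$
Finally, set $h=N^{-2}|P|$ and
$$\gamma_1=\tfrac12\big(k\bar\omega(1+w)-\omega B\bar P\big),\qquad \gamma_0=\frac{Dh}h=\gamma_1-k\bar\omega(1-w),$$
$$V=e|P|^2\big(|B|^2+k^2|1-w^2|^2\big),\qquad U=12y^2+12n(x-S)-6eS .$$

**Lemma 2.** Wherever $w\ne1$,
$$\Pi(\gamma_1)=V+k^2\big(4y^2-e(4x+2S)\big),\tag{4}$$
$$\Pi(\gamma_0)=V+k^2U.\tag{5}$$

*Proof.* Using $DP=-k\bar\omega(1+w)P$, we compute
$$\begin{aligned}
D\big(k\omega(1+\bar w)\big)&=k^2\bar w(1+\bar w)(1-w^2)-k\omega^2B,\\
D(\bar\omega\bar BP)&=w|B|^2P+2k^2n\bar w(1+w)-k\bar\omega^2\bar B(1+w)P,\\
4|\gamma_1|^2&=k^2n|1+w|^2+n|B|^2|P|^2-2k\operatorname{Re}\big(\bar\omega^2\bar B(1+w)P\big).
\end{aligned}$$
The last terms of the second and third lines cancel in $\Pi(\gamma_1)$. Moreover,
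$$2\operatorname{Re}(wP)-n|P|^2=e|P|^2-1,\qquad 2k\operatorname{Re}(\omega^2B)-|B|^2=k^2n^2-1.$$
Hence
$$\Pi(\gamma_1)=e|B|^2|P|^2+k^2\big[1-\rho^2+n^2-2(x+\operatorname{Re}w^2-Sx-S^2)+n(2x+3S-1)\big].$$
Substituting $n=\rho-S$ and $\operatorname{Re}w^2=2x^2-S$ turns the bracket into $4y^2+e(1-2x-S)$. This proves (4).

For $\mu=k\omega(1-\bar w)$ we have
$$D\mu+2\gamma_1\mu=k^2(1-\bar w)\big[\bar w(1-w^2)+n(1+w)\big].$$
Therefore
$$\Pi(\gamma_0)-\Pi(\gamma_1)=4\operatorname{Re}(D\mu+2\gamma_1\mu)-4|\mu|^2=4k^2\big[|1-w|^2(x+S)+2n(x-S)\big].$$
Since $|1-w|^2(x+S)=2y^2+(n+e)(x-S)$, this proves (5). $\square$

## 3. Proof of Theorem A

Take $r=1$, so that $e=0$, $V=0$, $\sigma=1$ and $k=\tau/2$. On $\Sigma$, let $o'$ be the point $w=1$ and let $\varrho=|1-w|^{1/2}$. The set $\{\varrho<t\}$ has measure comparable to $t^4$ for small $t$, and
$$h=\varrho^{-2},\qquad \omega=O(\varrho),\qquad U=O(\varrho^4),\qquad \gamma_j=O(\varrho^{-1}),\qquad \gamma_1-\gamma_0=O(\varrho^3).$$

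**The Green function.** The operator of $\mathcal E$ is $\mathcal L=1-2(D\bar D+\bar DD)\ge1$. On the original sphere it is a constant multiple of the conformal sub-Laplacian of $S^3_s$. By (5), away from $o'$ we have $\mathcal Lh=\Pi(\gamma_0)h=k^2Uh$.

On $\Sigma$, the function $h$ is the fundamental solution of the standard operator $L_0=1-2(Z\bar Z+\bar ZZ)$. Precisely, $L_0h=\frac4\pi\delta_{o'}$, because $\int_\Sigma h=4/\pi$.

By (3), $D-\bar Z$ has first-order coefficients $O(\varrho^2)$ and zeroth-order coefficient $2kw\bar\omega=O(\varrho)$. So $(\mathcal L-L_0)h=O(\varrho^{-2})$, and the corresponding boundary terms on $\{\varrho=t\}$ are $O(t^2)$. Thus
$$\mathcal Lh=\tfrac4\pi\delta_{o'}+k^2Uh .$$
Let $f=\mathcal L^{-1}(k^2Uh)$. Since $Uh$ is continuous, so are $f$ and its horizontal gradient [FS]. Then $G=h-f$ satisfies $\mathcal LG=\frac4\pi\delta_{o'}$, and Green's representation formula gives
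$$I:=\tfrac4\pi f(o')=k^2\int UhG=k^2\int Uh^2-\mathcal E(f).\tag{6}$$

**The mass in terms of $I$.** Consider the Reeb orbit $c(t)=(\exp(it),0)$ on the original sphere. Let $\mathcal G$ be $\exp(\nu)$ times the Green function in (F3). By conformal covariance, $\mathcal G$ is a multiple of $G$.

Along $c$, the coordinates $z'=O(t)$ and $t'=t+O(t^2)$ are smooth in $t$. So the singular term of $\mathcal G(c(t))$ is $2|t|^{-1}$ times a smooth function equal to $1$ at $t=0$. Consequently
$$\tfrac12\big(\mathcal G(c(t))+\mathcal G(c(-t))\big)=2|t|^{-1}+A+o(1).$$
In the new coordinates, $c(t)=(\ell_1\cos t+i\ell_1^{-1}\sin t,\,0)$. Hence $h(c(t))=|t|^{-1}+O(|t|)$. It follows that $\mathcal G=2G$ and $A=-2f(c(0))=-2\ell_1^{-2}f(o')$. Since $\ell_1^4=1-\tau^2$, we obtain
$$m_s=-6\pi^2(1+2s^2)\,I.\tag{7}$$

**A sum of squares.** Let $\chi_t$ be a cutoff that vanishes on $\{\varrho<t\}$, equals $1$ on $\{\varrho>2t\}$, and has horizontal gradient $O(1/t)$. Apply (2) to $u=\chi_tG$, once with $\gamma_0$ and once with $\gamma_1$. The difference of the two integrands is $O(\varrho^{-2})$, uniformly in $t$. Dominated convergence and Lemma 2 give
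$$\int4|DG-\gamma_1G|^2+4k^2y^2G^2=\int4|DG-\gamma_0G|^2+k^2UG^2 .$$
Both sides are finite, since $DG-\gamma_0G=-(Df-\gamma_0f)=O(\varrho^{-1})$.

The same cutoff shows that (2) holds for $u=f$ and $\gamma=\gamma_0$. Using $\mathcal E(f)=k^2\int Uhf$, the right side above therefore equals
$$\mathcal E(f)+k^2\int U(G^2-f^2)=k^2\int Uh(h-f)=I .$$
We conclude that
$$I=\int_\Sigma4|DG-\gamma_1G|^2+4k^2y^2G^2>0. \tag{8}$$

**Uniform bounds.** As functions on $\Sigma$, $h$ and $U$ do not depend on $s$. Also $\|f\|_2\le\|Uh\|_2$. Since $h\notin L^2$, there is an absolute constant $t_0>0$ with
$$\|h\|_{L^2(|y|>t_0)}\ge1+\|Uh\|_2.$$
Then (8) gives $I\ge4t_0^2k^2$.

For the upper bound, $w$ is uniformly distributed on the unit disc. The mean of $w^j|P|^2$ over the circle $|w|^2=S$ is $S^j/(1-S)$. Since $U=6S-6\operatorname{Re}w^2+12n(x-S)$, we find $\int Uh^2=\int_0^16S\,dS=3$. So $I\le3k^2$ by (6).

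Finally,
$$(1+2s^2)k^2=\frac{s^2(1+s^2)}{1+2s^2}\in[s^2/2,\ s^2].$$
Theorem A now follows from (7). $\square$

*Remark.* Since $\mathcal E(f)=O(k^4)$, we get $m_s=-18\pi^2s^2+O(s^4)$. The coefficient stated in [CMY2] is $-18\pi$. The Green function in (F3) satisfies $(-4\Delta_b+R)G=64\pi\delta$ with respect to the contact volume, as in [AHP]. Section 4.1 of the arXiv version of [CMY2] uses $64\pi^2$ instead, which accounts for the factor $\pi$.

## 4. Proof of Theorem B

We follow the centre-of-mass method of Hersch [H], used on the standard CR sphere by Frank and Lieb [FL] and by Aribi and El Soufi [AE]. Rossi spheres have no dilations, and the coordinates of Lemma 1 supply a substitute.

**Lemma 3.** Let $0<s\le1/5$ and $0\le r<1$. For smooth $u>0$ we have $\mathcal E(u)>\int_\Sigma Vu^2$, unless $r=0$ and $u$ is constant.

*Proof.* If $r=0$, then $V=\sigma$ and the claim is clear. Let $r>0$ and write $u=h\psi$. By (2) and (5),
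$$\mathcal E(u)-\int Vu^2=\int h^2\big(4|D\psi|^2+k^2U\psi^2\big).$$
By (3) and $k\le1/5$,
$$|D\psi|\ge\big(1-kn-k(1+S)\big)|\bar Z\psi|\ge3k|\bar Z\psi|.$$

Put $F=3(w+S)-\frac12n(3+x)$ and $f=\bar\omega(1-\bar w)F$. Then
$$\bar Z(\bar\omega F)=3w^2+3wS-wn(6+x)+\tfrac14n^2,$$
and so
$$\mathcal R:=U+2\operatorname{Re}\big[(1-\bar w)\bar Z(\bar\omega F)\big]=n\big[6S-2x(x-S)+\tfrac12(1-x)n\big].$$
On $\Sigma$ we have $h^2f=P\bar\omega F$ and $\bar ZP=0$. Adding $2\operatorname{Re}\int\bar Z(h^2f\psi^2)=0$ therefore gives
$$\mathcal E(u)-\int Vu^2\ge k^2\int h^2\big(36|\bar Z\psi|^2+4\psi\operatorname{Re}(f\bar Z\psi)+\mathcal R\psi^2\big)\ge k^2\int\big(\mathcal R-\tfrac19|f|^2\big)u^2 .$$

It suffices to prove $\mathcal R-\frac19|f|^2\ge nS/2$. With $M=|1-w|^2$, the left side equals $n(\Delta_0+n\Delta_1)$, where
$$\begin{aligned}
\Delta_0&=S(5-2S-S^2)-2x^2(1-S)+2S(x+x^2),\\
\Delta_1&=\frac{1-x}2+M(3+x)\Big(\frac{x+S}3-\frac{n(3+x)}{36}\Big).
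\end{aligned}$$
From $x^2\le S$ and $x+x^2\ge-\frac14$ we get $\Delta_0\ge S(\frac52-S^2)\ge\frac32S$. It remains to show $n\Delta_1\ge-S$.

*Case $x\ge0$.* The last bracket in $\Delta_1$ is at least $(11x+12S-3)/36$. So $\Delta_1\ge0$ if $x\ge\frac3{11}$ or $S\ge\frac14$. Otherwise $M(3+x)\le3(1+S)$ and $(1+S)(3-12S)\le3$ give $\Delta_1\ge\frac4{11}-\frac14>0$.

*Case $x=-t<0$.* Since $n\le1-S$,
$$\Delta_1\ge\frac{1+t}2-(3-t)M\beta,\qquad \beta:=\frac{t-S}3+\frac{(1-S)(3-t)}{36}\le\frac16 .$$
For $t^2\le S\le1$ we have $\partial_S(M\beta)\le\beta-M/3<0$. So the worst case is $S=t^2$, which gives
$$\Delta_1\ge\frac{1+t}{36}\big[18-(1-t^2)(9+39t-17t^2+t^3)\big]\ge\frac{1+t}{36}(9-39t+16t^2)\ge-\frac34(1+t)t^2 .$$
The last step uses $43t^2-39t+9>0$. Since $n(1+t)\le(1-t^2)(1+t)\le32/27$, we obtain $n\Delta_1\ge-t^2\ge-S$. $\square$

Define maps from the Rossi sphere to the unit sphere of $\mathbb R^4$ by
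$$\Phi_r=\big((z/N-r)P,\ \sqrt e\,(\zeta/N)P\big).$$
They satisfy $\bar Z\Phi_r=0$ and $|Z\Phi_r|^2=e|P|^2$. By (3), their four real components satisfy $2\sum_j|D\Phi_r^j|^2=V$. So for nonconstant $u>0$, Lemma 3 says that, on the original sphere,
$$2\sum_j\int u^2|W\Phi^j_r|^2<E_\kappa(u).\tag{9}$$
By invariance, (9) also holds for $\Lambda\Phi_r\Lambda^{-1}$ with $\Lambda\in SU(2)$.

Normalize $\|u\|_4=1$. The map $\Phi_0$ is the identity, and $\Phi_r\to-o$ locally uniformly away from $o$ as $r\to1$. Hence
$$r\Lambda o\longmapsto\int u^4\,\Lambda\Phi_r\Lambda^{-1}$$
extends to a continuous map of the closed unit ball that equals $-\mathrm{id}$ on the boundary. It therefore has an interior zero.

At that zero, the four components have mean zero for the volume of $u^2\theta$. Summing their Rayleigh inequalities and using (9) gives
$$\lambda_1(-\Delta_b)<E_\kappa(u)=\tfrac12\bar R.$$

At a local minimizer, the second variation in the direction $uf$, with $\int u^4f=0$, gives $\int4u^2|Wf|^2\ge\bar R\int u^4f^2$. That is, $\lambda_1\ge\frac12\bar R$. So a positive local minimizer must be constant. Constants have quotient $1+2s^2>1$, so there is no minimizer, and $Y=1$ by (F1). $\square$

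## 5. Proof of Theorem C

We return to the standard coordinates. The symbol $\nabla$ denotes the standard horizontal gradient, and all $C^j$ norms are chosen $SU(2)$-invariant.

On $\mathcal V$, the form $\int4|Zv|^2-2v^2=\int v(L_0-3)v$ is coercive. Hence
$$Q(\varphi,v)\ge c\|v\|_*^2-C\|\varphi\|_*^2.\tag{10}$$
The minimizing $v$ satisfies $\|v\|_*\le C\|\varphi\|_*$, and $Q(\varphi)$ is a real quadratic form that is bounded for $\|\cdot\|_*$.

### 5.1 Expansion of the energy

**Lemma 4.** If $v\in\mathcal V$ and $\|\psi\|_\infty+\|\nabla\psi\|_4+\|v\|_*\le\eta\le\frac12$, then
$$\big|E_\psi(1+v)-\|1+v\|_4^2-Q(\psi,v)\big|\le C\eta\big(\|\psi\|_*^2+\|v\|_*^2\big).$$

*Proof.* Write $W=\alpha\bar Z+\beta Z$ and $d=\operatorname{div}W=\bar Z\alpha+Z\beta$. Let $\varpi$ be the connection form, which is imaginary. The structure equations read
$$[W,\bar W]=iT+\varpi(W)\bar W+\varpi(\bar W)W,\qquad [T,\bar W]\equiv\varpi(T)\bar W\pmod W.$$
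They give $\varpi(\bar W)=\bar d$ and $i\varpi(T)=2+4|\beta|^2-\operatorname{Im}(\bar\beta T\beta)$. Also
$$R=d\varpi(\bar W,W)=i\varpi(T)-2\operatorname{Re}W\bar d-2|d|^2.$$
Integrating by parts,
$$E_\psi(u)=\int4|Wu|^2+2u\operatorname{Re}(\bar d\,Wu)+\big(1+2|\beta|^2-\tfrac12\operatorname{Im}(\bar\beta T\beta)\big)u^2.\tag{11}$$
Since $T=i[Z,\bar Z]$, a further integration by parts gives
$$\int u^2\operatorname{Im}(\bar\beta T\beta)=\int u^2\big(|Z\beta|^2-|\bar Z\beta|^2\big)+O\Big(\int|u||\nabla u||\beta||\nabla\beta|\Big).$$

Now put $u=1+v$, and use
$$\beta=\psi+O(\eta|\psi|),\quad \nabla\beta=\nabla\psi+O(\eta|\nabla\psi|),\quad d=Z\psi+O(\eta|\nabla\psi|),\quad Wv=\bar Zv+O(\eta|\nabla v|).$$
We find that $E_\psi(1+v)=1+3\int v^2+Q(\psi,v)$, up to an error bounded by
$$C\eta\big(\|\psi\|_*^2+\|v\|_*^2\big)+C\int|v||\nabla\psi|\big(|\nabla v|+|\nabla\psi|+|v||\nabla\psi|\big).$$
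The lemma follows from $\|v\nabla\psi\|_2\le C\eta\|v\|_*$ and $\|1+v\|_4^2=1+3\int v^2+O(\|v\|_*^3)$. $\square$

### 5.2 Trivial deformations and part (3)

Every automorphism has the form $\Lambda g_r\Lambda'$, with $\Lambda\in SU(2)$, $\Lambda'\in U(2)$ and
$$g_r(z,\zeta)=\Big(\frac{z+r}{1+rz},\frac{\sqrt e\,\zeta}{1+rz}\Big),\qquad e=1-r^2=e(g_r).$$
The differential of $g_r$ multiplies $Z$ by $\sqrt e\,(1+r\bar z)(1+rz)^{-2}$. Hence
$$\varphi^{g_r}=\Big(\frac{1+rz}{1+r\bar z}\Big)^3\varphi\circ g_r.\tag{12}$$
Unitary maps act on $\varphi$ by composition and a constant phase. In particular, $\varphi\mapsto\varphi^g$ is linear.

For real $f$, the contact field $X_f=fT+i(\bar Zf)Z-i(Zf)\bar Z$ satisfies $[X_f,\bar Z]\equiv-i(\bar Z^2f)Z$ modulo $\bar Z$. So
$$\mathcal T=\{i\bar Z^2f: f\text{ real and smooth}\}$$
is the space of infinitesimal deformations produced by contact flows. Conjugating flows by $g$ shows that $\mathcal T^g=\mathcal T$.

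**Lemma 5.** $Q(\varphi+\varphi_0)=Q(\varphi)$ for every $\varphi_0\in\mathcal T$.

*Proof.* Let $\varphi_0=i\bar Z^2f$ and $v_0=-\frac12Tf$. On $H_{p,q}$ we have $T=i(p-q)$ and $Z^2\bar Z^2=q(q-1)(p+1)(p+2)$. Therefore
$$Z^2\bar Z^2-\bar Z^2Z^2=(q-p)(L_0-3).$$
This gives $\operatorname{Re}Z^2\varphi_0=(L_0-3)v_0$.

Since $\bar Z^2$ maps $H_{p,q}$ to $H_{p+2,q-2}$, we also have $\sum(q-p+4)(\varphi_0)_{pq}=2\bar Z^2v_0$.

These two identities say that $(\varphi_0,v_0)$ lies in the kernel of the bilinear form associated with $Q(\cdot,\cdot)$. So does $(0,v)$ for every linear function $v$. We may therefore replace $v_0$ by its projection to $\mathcal V$, and the lemma follows. $\square$

*Proof of (3).* Let $Z^2\varphi=0$. We first show that $\varphi^g\in\bigoplus_{p\le3}H_{p,q}$. By density in $L^2$, we may assume that $\varphi$ is a polynomial of degree at most one in $(z,\zeta)$ with antiholomorphic coefficients. By (12), $\varphi^g$ is then a polynomial of degree at most three in $(z,\zeta)$ with antiholomorphic coefficients. So $Z^4\varphi^g=0$, as claimed.

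Hence $\varphi^g=\psi+\bar Z^2F$ with $\psi,F\in\ker Z^2$ smooth. Since $\bar Z^2\bar F=0$, we have $\bar Z^2F=i\bar Z^2(2\operatorname{Im}F)\in\mathcal T$. By Lemma 5,
$$Q(\varphi^g)=Q(\psi)=\frac12\sum_{p\le1}(q-p+4)\|\psi_{pq}\|_2^2\ge\frac1{12}\|\psi\|_*^2 .$$

On the other hand, $\varphi-\psi^{g^{-1}}$ lies in $\mathcal T$, which is orthogonal to $\varphi$. Using $\|g^*1\|_4=1$ and $(g^*1)^2\le4/e(g)$, we get
$$\|\varphi\|_2^2\le\|\psi^{g^{-1}}\|_2^2=\int(g^*1)^4|\psi|^2\le\frac4{e(g)}\|\psi\|_4^2\le\frac C{e(g)}\|\psi\|_*^2 .$$
Thus $Q(\varphi^g)\ge c\,e(g)\|\varphi\|_2^2$. $\square$

### 5.3 Estimates uniform in the concentration scale

Call $\varphi$ *flat* if $\varphi$, $Z\varphi$ and $\bar Z\varphi$ vanish at $o$.

**Lemma 6.** If $\varphi$ is flat and $g=g_r\Lambda'$, then
$$\|\varphi^g\|_\infty+\|\nabla\varphi^g\|_4\le C\|\varphi\|_{C^2},\qquad \|\varphi^g\|_*^2\le Ce(g)\|\varphi\|_{C^2}^2 .$$

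*Proof.* We may take $\Lambda'=\mathrm{id}$ and $\|\varphi\|_{C^2}=1$. Put $\varrho=|1-z|^{1/2}$ and
$$b_r=(g_r^{-1})^*1=\frac{\sqrt e}{|1-rz|}\le\frac{2\sqrt e}{\varrho^{2}}.$$
By (12), $\varphi^g=F\circ g_r$ with $F=(1-r\bar z)^3(1-rz)^{-3}\varphi$. Flatness gives $|F|\le C\varrho^2$ and $|\nabla F|\le C\varrho$. Changing variables, $\|\nabla\varphi^g\|_4=\|\nabla F\|_4$, and
$$\|\varphi^g\|_*^2\le C\int b_r^2|\nabla F|^2+b_r^4|F|^2\le Ce\int(\varrho^{-2}+b_r^2)\le Ce.\qquad\square$$

We next make an arbitrary small $\varphi$ flat. Let $\mathcal H$ be the six-dimensional space of functions
$$f=\operatorname{Re}(c_1\bar\zeta^2+c_2\bar\zeta^3+c_3\zeta\bar\zeta^2),\qquad c_j\in\mathbb C.$$
Then $\bar Z^2f=z^2(c_1+3c_2\bar\zeta+c_3\zeta)$. So there is a unique $f_\varphi\in\mathcal H$ for which $\varphi^\flat=\varphi-i\bar Z^2f_\varphi$ is flat.

After a rotation, Lemmas 5 and 6 give $|Q(\varphi^g)|\le Ce(g)\|\varphi\|_{C^2}^2$ for all $\varphi$ and $g$. By polarization, $\iota$ is finite and continuous in $C^2$.

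For $f\in\mathcal H$, the time-one flow $\Psi_f$ of $X_f$ fixes $o$. Let $\varepsilon=\|\varphi\|_{C^3}$ be small. The deformation tensor of $\Psi_f^*J_\varphi$ is fractional linear in $\varphi\circ\Psi_f$, with coefficients smooth in $f$. It therefore equals
$$\varphi-i\bar Z^2f+O(|f|^2+\varepsilon|f|)\quad\text{in }C^2 .$$
Its value and horizontal derivatives at $o$ are smooth functions of $f$ and of $(\varphi,Z\varphi,\bar Z\varphi)(o)$. The finite-dimensional implicit function theorem gives $f=f_\varphi+O(\varepsilon^2)$ such that $\Psi=\Psi_f$ satisfies
$$\Psi^*J_\varphi=J_{\tilde\varphi},\qquad \tilde\varphi\text{ is flat},\qquad \|\tilde\varphi-\varphi^\flat\|_{C^2}\le C\varepsilon^2,\qquad \|\Psi-\mathrm{id}\|_{C^2}\le C\varepsilon .$$
Applying Lemma 6 to $\varphi^\flat$ and to $\tilde\varphi-\varphi^\flat$, and then Lemma 5, gives
$$|Q(\tilde\varphi^g)-Q(\varphi^g)|\le C\varepsilon^3e(g)\qquad\text{for }g=g_r\Lambda'.\tag{13}$$

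The function $z\circ\Psi-z$ is flat, because $\Psi$ fixes $o$ and preserves the contact plane there. Hence $|z\circ\Psi-z|\le C\varepsilon|1-z|\le 2C\varepsilon|1-rz|$, and so
$$\Psi^*b_r=(1+O(\varepsilon))\,b_r\quad\text{uniformly in }r.\tag{14}$$

### 5.4 Parts (1) and (2)

*Proof of (2).* Choose $g$ with $Q(\varphi^g)<-K\varepsilon^3e(g)$. After rotating $\varphi$, we may assume $g=g_r\Lambda'$. Let $\psi=\tilde\varphi^g$, and let $v\in\mathcal V$ realize $Q(\psi)$. Lemmas 4 and 6 and (13) give
$$E_\psi(1+v)-\|1+v\|_4^2\le(C-K)\varepsilon^3e(g).$$
For $K>C$ this yields $Y(\varphi)=Y(\psi)<1$. Now apply (F1).

*Proof of (1).* By (F1), it suffices to exclude minimizers. Suppose no choice of $\delta,K$ works. Then there are $\varphi_j$ with
$$\varepsilon_j=\|\varphi_j\|_{C^3}\to0,\qquad \iota(\varphi_j)/\varepsilon_j^3\to+\infty,$$
and minimizers $u_j>0$ with $\|u_j\|_4=1$.

By (11), $E_{\varphi_j}=(1+O(\varepsilon_j))E_0$, so $E_0(u_j)\to1$. By (F2), after passing to a subsequence and rotating, $\|u_j-b_{r_j}\|_4\to0$ for some $r_j\in[0,1)$.

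Let $\Psi_j$ and $\tilde\varphi_j$ be as in Section 5.3. The functions $\Psi_j^*u_j$ are minimizers for $\tilde\varphi_j$, so their $E_0$-energies also tend to $1$. By (14), $\hat u_j=g_{r_j}^*\Psi_j^*u_j$ tends to $1$ in $L^4$. Since $E_0(\hat u_j)\to1$, the convergence also holds in $\|\cdot\|_*$.

We now remove the linear part of $\hat u_j$. For $\xi=r\Lambda o$ put $g_\xi=\Lambda g_r\Lambda^{-1}$. The linear part of $g_\xi^*u$ is a smooth function of $(\xi,u)$ for $u\in L^4$, as one sees by changing variables. Its $\xi$-derivative at $(0,1)$ is invertible, because
$$g_\xi^*1=1-\operatorname{Re}\langle\cdot,\xi\rangle+O(|\xi|^2).$$
So there are $\xi_j\to0$ with
$$g_{\xi_j}^*\hat u_j=c_j(1+v_j),\qquad c_j\to1,\quad v_j\in\mathcal V,\quad \|v_j\|_*\to0 .$$

Put $g_j=g_{r_j}g_{\xi_j}$ and $\psi_j=\tilde\varphi_j^{g_j}$. Since $g_{\xi_j}\to\mathrm{id}$ smoothly and $e(g_j)/e(g_{r_j})\to1$, Lemma 6 and (13) remain valid for $g_j$.

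The function $1+v_j$ is a minimizer for $\psi_j$, so
$$E_{\psi_j}(1+v_j)\le\|1+v_j\|_4^2 .$$
Lemma 4 and (10) first give $\|v_j\|_*\le C\|\psi_j\|_*\le C\varepsilon_je(g_j)^{1/2}$. We may then apply Lemma 4 again with $\eta=C\varepsilon_j$, and obtain
$$Q(\psi_j)\le Q(\psi_j,v_j)\le C\varepsilon_j^3e(g_j).$$
By (13), $\iota(\varphi_j)\le C\varepsilon_j^3$. This is a contradiction, and (1) is proved.

*The open set.* The hypotheses of (1) define a $C^3$-open set. Sobolev embedding and interpolation give
$$\|\varphi\|_{C^3}^3\le C\|\varphi\|_{H^5}^3\le C\|\varphi\|_2^2\,\|\varphi\|_{C^{15}} .$$
By (3), this open set contains every nonzero $\varphi\in\ker Z^2$ with $\|\varphi\|_{C^{15}}$ small enough. $\square$
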